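\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\less}{\lesssim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}
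\allowdisplaybreaks[1]

\title{The Lata\l a--Strzelecka Gaussian matrix bound\\
with leading constant one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1\le p\le2\le q\le\infty$. We prove that the expected $\ell_p\to\ell_q$
norm of a matrix with independent centered Gaussian entries is at most the
largest mean $\ell_{p^*}$ norm of a row, plus the largest mean $\ell_q$ norm
of a column, plus an absolute multiple of the expected largest entry. The row
and column terms thus have the optimal coefficient one, uniformly in the
exponents, the dimensions and the variances. For fixed exponents other than
$p=q=2$ we also find the exact first-order value of the norm when the largest
entry is negligible. The proof is a Gaussian interpolation in which the
failure of the Sudakov--Fernique condition is compensated by random external
fields and by a convex penalty.

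\smallskip
\noindent\textbf{Status.} The argument rests only on the classical facts
listed in Section~\ref{sec:tools}. The constant in front of the largest entry
has not been optimized.
\end{abstract}

\section{Statement and notation}
Fix $1\le p\le2\le q\le\infty$, denote by $t^*$ the conjugate of an exponent
$t$, and set $r=p^*$, $s=q$. Given a real $m\times n$ matrix $A=(a_{ij})$ and
independent standard Gaussian variables $g_{ij}$, we consider
$G_A=(a_{ij}g_{ij})$. Each of the quantities
\[
 R=\max_i\E\norm{(a_{ij}g_{ij})_j}_r,\qquad
 C=\max_j\E\norm{(a_{ij}g_{ij})_i}_s,\qquad
 S=\E\max_{i,j}|a_{ij}g_{ij}|
\]
is a lower bound for $\E\norm{G_A}_{p\to q}$. We also use
\[
 D_r=\max_i\norm{(a_{ij})_j}_r,\qquad
 D_s=\max_j\norm{(a_{ij})_i}_s,\qquad
 \gamma_t=\norm{g_{11}}_{L_t}.
\]
The letter $K$ and the symbol $\less$ refer to absolute constants, which may
change from line to line. Any dependence on parameters is indicated.

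\begin{theorem}[Leading constant one]\label{thm:main}
For all $1\le p\le2\le q\le\infty$ and every real matrix $A$,
\begin{equation}\label{eq:main}
 \E\norm{G_A}_{p\to q}\le R+C+KS.
\end{equation}
\end{theorem}

We have $R\le\gamma_rD_r\le\sqrt r\,D_r$, and $R\le eS$ when
$r\ge\Log n:=1\vee\log n$. Hence \eqref{eq:main} gives
\begin{equation}\label{eq:LS}
 \E\norm{G_A}_{p\to q}\le
 \sqrt{r\wedge\Log n}\,D_r+\sqrt{s\wedge\Log m}\,D_s+KS.
\end{equation}
The same inequality with an unspecified absolute factor in front of all three
terms is Conjecture~5 of Lata\l a and Strzelecka \cite{LS}, and is the main
theorem of Bednorz, Martynek and Meller \cite{BMM}. With a factor depending on
$p,q$ it was proved in \cite{LS}, following the spectral case \cite{LvHY}.
The other ranges of exponents are settled in \cite{PT}, also up to factors
depending on $p,q$.

For finite $r,s$, a single long row or column of ones shows that neither
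coefficient one in \eqref{eq:main} can be lowered. For $p=q=2$ and $a_{ij}=1$
the sum $R+C$ is attained asymptotically. The identity matrix shows that the
term $S$ is needed. For $a_{ij}=1$, the bound $R+C$ is the Chevet--Gordon
inequality \cite{Ch,Go}. For general variances, sharp leading constants seem
to have been known only in the elementary cases $p=1$, $q=\infty$ and for the
spectral norm \cite{BvH,vH,BrvH,BKNPW}, where the error terms involve the
dimension or the $\ell_4$ norms of the rows.

When the exponents are fixed, the method also gives matching lower bounds.

\begin{theorem}[Fixed exponents]\label{thm:fixed}
Let $A$ be a real matrix.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $1<p<2<q<\infty$, $M=\max(R,C)$ and
$\theta=\min\{1,\,s(r-2)/2,\,r(s-2)/2\}$. Then
\[
 0\le\E\norm{G_A}_{p\to q}-M\le K_{p,q}\big(S+M^{1-\theta}S^\theta\big).
\]
If $\theta<1$, no larger exponent works. Thus
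$\E\norm{G_A}_{p\to q}=M+O_{p,q}(S)$ holds for all $A$ if and only if
$\theta=1$.
\item Let $p=2<q<\infty$ and
\[
 \Lambda^q=\max_k\max_{\norm y_2\le1}\bigg\{
 \Big|\sum_ja_{kj}y_j\Big|^q
 +\gamma_q^q\sum_i\Big(\sum_ja_{ij}^2y_j^2\Big)^{q/2}\bigg\}.
\]
Then $\big|\E\norm{G_A}_{2\to q}-\Lambda\big|\le\eps\Lambda+K_{q,\eps}S$ for
every $\eps>0$.
\end{enumerate}
\end{theorem}

Transposition covers $1<p<2=q$. For $p=1$ or $q=\infty$ the operator norm is
a maximum of column or row norms, and its mean is $M+O(S)$ by
Lemma~\ref{lem:max}. For the remaining pair $p=q=2$, first-order formulas come
from free probability \cite{BBvH,BCSvH}. For identically distributed entries
and proportional dimensions, the limiting constants were found by Chen and Sen
\cite{CS}.

The proof compares the bilinear form $X$ of $G_A$ with a process $Y$ that
depends on only $m+n$ Gaussian variables. Sections~\ref{sec:defect} and
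\ref{sec:fields} give
\begin{equation}\label{eq:roadmap}
 \E\max X\le\E\max Y+KS^{1/4}\big(\min(R,C)+S\big)^{3/4}.
\end{equation}
This error can be absorbed unless both exponents are close to two.
Section~\ref{sec:penalty} treats that range by a second method, and
Section~\ref{sec:completion} combines the two.

\section{Conventions and standard inputs}\label{sec:tools}
All quantities in the theorems depend continuously on the numbers $|a_{ij}|$,
so we assume $a_{ij}>0$. Put
\[
 W=(a_{ij}^2),\qquad b_i=\max_ja_{ij},\qquad c_j=\max_ia_{ij},\qquad
 a_*=\max_{i,j}a_{ij}\le\sqrt{\pi/2}\,S.
\]
Let $\Delta_n=\{v\in\R_+^n:\sum_jv_j\le1\}$. Products and powers of vectors
are coordinatewise. The following facts are classical.

\begin{enumerate}[label=\textup{(\roman*)}]
\item If $f$ is an $L$-Lipschitz function of a standard Gaussian vector, then
$\E e^{\lambda(f-\E f)}\le e^{\lambda^2L^2/2}$ for real $\lambda$. In
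particular $\Var f\le L^2$ and $\norm{f-\E f}_{L_t}\less\sqrt t\,L$ for
$t\ge1$. For the norm of a column and $s<\infty$ this yields
\begin{equation}\label{eq:mean-moment}
 C\le\gamma_sD_s\le C+K\sqrt s\,a_*.
\end{equation}
\item\label{tool:transport} By Talagrand's transportation inequality
\cite{Ta}, a probability measure whose density with respect to the standard
Gaussian measure is at most $N$ can be coupled with that measure at mean
squared distance at most $2\log N$.
\item\label{tool:contraction} Let $\epsilon_i$ be independent random signs.
For independent processes $f_i$, and $L$-Lipschitz functions $\varphi_i$
vanishing at zero,
\begin{align*}
 \E\sup_t\Big|\sum_i(f_i(t)-\E f_i(t))\Big|
 &\le2\E\sup_t\Big|\sum_i\epsilon_if_i(t)\Big|,\\
 \E\sup_{t\in U}\Big|\sum_i\epsilon_i\varphi_i(t_i)\Big|
 &\le2L\,\E\sup_{t\in U}\Big|\sum_i\epsilon_it_i\Big|.
\end{align*}
The space $\ell_t$, $1<t<\infty$, has type $\min(t,2)$. See
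\cite[Chapters 4, 6 and 9]{LT}. These facts are used only for
Theorem~\ref{thm:fixed}(b).
\end{enumerate}

The first part of the next lemma is the usual union bound, as in
\cite{vH} and \cite[Lemma~4.1]{BMM}.

\begin{lemma}[Maxima and entropy]\label{lem:max}
If $\E e^{\lambda\xi_j}\le e^{\lambda^2c_j^2/2}$ for all $\lambda\ge0$ and
$j\le n$, then $\norm{\max_j(\xi_j)_+}_{L_t}\less\sqrt t\,S$ for $t\ge1$.
Moreover,
\begin{equation}\label{eq:entropy}
 \sum_jc_j^2v_j\log(1/v_j)\less S^2\qquad(v\in\Delta_n).
\end{equation}
The same holds with $(b_i)$ in place of $(c_j)$.
\end{lemma}
\begin{proof}
Arrange the $c_j$ in decreasing order. Selecting a largest coefficient in each
of the first $j$ columns gives
\begin{equation}\label{eq:ordered}
 c_j\sqrt{\log(j+1)}\less S.
\end{equation}
Hence $\Prob(\max_j\xi_j>\lambda S)\le\sum_j(j+1)^{-\lambda^2/K}$, which
implies the moment bound. For \eqref{eq:entropy}, combine \eqref{eq:ordered}
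with $v_j\log(1/v_j)\le2v_j\log(j+1)+(j+1)^{-2}$.
\end{proof}

\section{The comparison process and its defect}\label{sec:defect}
Throughout, $T$ is a finite set of points $z=(x,y)\in B_{s^*}^m\times B_p^n$
with nonzero coordinates. We regard $u=x^2\in\Delta_m$ and
$v=y^2\in\Delta_n$ as functions on $T$. Put
$\sigma_i(y)=\sqrt{(Wy^2)_i}$ and $\tau_j(x)=\sqrt{(W^Tx^2)_j}$. With standard
Gaussian vectors $g\in\R^m$, $h\in\R^n$, independent of each other and of
$(g_{ij})$, define
\[
 X_z=\sum_{i,j}a_{ij}g_{ij}x_iy_j,\qquad
 Y_z=Y'_z+Y''_z=\sum_ig_ix_i\sigma_i(y)+\sum_jh_jy_j\tau_j(x).
\]
Then $\E\norm{G_A}_{p\to q}=\sup_T\E\max_TX$. The process $Y$ is the
rectangular version of the one used by van Handel \cite{vH} for the spectral
norm. Let
\[
 Z=\max\Big\{\max_ib_i|g_i|,\ \max_jc_j|h_j|,\
 \max_j\norm{(a_{ij}g_i)_i}_s-C,\ \max_i\norm{(a_{ij}h_j)_j}_r-R\Big\}.
\]
Lemma~\ref{lem:max} gives $\norm Z_{L_t}\less\sqrt t\,S$. By the triangle
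inequality in $\ell_{s/2}$ and $\ell_{r/2}$,
\begin{equation}\label{eq:Z}
\begin{aligned}
 \norm{g\sigma(y)}_s&\le(C+Z)\norm y_2,&
 \norm{g\sigma(y)}_\infty&\le Z\norm y_2,\\
 \norm{h\tau(x)}_r&\le(R+Z)\norm x_2,&
 \norm{h\tau(x)}_\infty&\le Z\norm x_2.
\end{aligned}
\end{equation}
In particular $Y\le R+C+2Z$. The increments of $Y$ do not dominate those of
$X$, but the defect is bilinear in $u$ and $v$.

\begin{lemma}[Increments]\label{lem:increments}
For $z,z'\in T$,
\[
 \E(X_z-X_{z'})^2\le\E(Y_z-Y_{z'})^2
 -\frac12\sum_{i,j}W_{ij}(u_i-u_i')(v_j-v_j').
\]
\end{lemma}
\begin{proof}
Fix $j$ and let $\xi=(a_{ij}x_i)_i$, $\xi'=(a_{ij}x_i')_i$. With $|\cdot|$
the Euclidean norm,
\[
 |y_j\xi-y_j'\xi'|^2-(y_j|\xi|-y_j'|\xi'|)^2
 =2y_jy_j'\big(|\xi||\xi'|-\xi\cdot\xi'\big)\le|y_jy_j'|\,|\xi-\xi'|^2.
\]
Sum over $j$ and apply the Cauchy--Schwarz inequality to get
\[
 \E(X_z-X_{z'})^2-\E(Y''_z-Y''_{z'})^2
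 \le\sum_i\sigma_i(y)\sigma_i(y')(x_i-x_i')^2.
\]
It remains to use, in each row, the identity
\[
 \sigma\sigma'(x-x')^2=(x\sigma-x'\sigma')^2
 -\tfrac12(x^2-x'^2)(\sigma^2-\sigma'^2)
 -\tfrac12(x^2+x'^2)(\sigma-\sigma')^2.\qedhere
\]
\end{proof}

For $\beta>0$ and $H:T\to\R$, let $F(H)=\beta^{-1}\log\sum_ze^{\beta H(z)}$.
Write $\langle\cdot\rangle_H$ and $\Cov_H$ for the mean and covariance under
the probability measure proportional to $e^{\beta H}$. For a matrix
$\tilde W$ and maps $\tilde u:T\to\R^m$, $\tilde v:T\to\R^n$, put
\[
 \D_H(\tilde W;\tilde u,\tilde v)
 =-\beta\sum_{i,j}\tilde W_{ij}\Cov_H(\tilde u_i,\tilde v_j).
\]
Let $H_t=\sqrt t\,X+\sqrt{1-t}\,Y+H$, with $H$ integrable and independent of
$X,Y$. As in the usual proof of the Sudakov--Fernique inequality, Gaussian
integration by parts shows that $\frac d{dt}\E F(H_t)$ is $\beta/4$ times the
mean of $\E(X_z-X_{z'})^2-\E(Y_z-Y_{z'})^2$ over two independent samples
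$z,z'$ from $\langle\cdot\rangle_{H_t}$. Lemma~\ref{lem:increments} therefore
gives
\begin{equation}\label{eq:derivative}
 \frac d{dt}\E F(H_t)\le\frac14\E\D_{H_t}(W;u,v)\qquad(0<t<1).
\end{equation}

Define $\cost(\tilde W;\tilde u,\tilde v)$ as the infimum of those $\kappa$
for which there is a centered random function $V:T\to\R$ with
\begin{equation}\label{eq:cost}
 \E\max_TV\le\kappa,\qquad
 \E\D_{H+V}(\tilde W;\tilde u,\tilde v)\le\kappa
 \quad\text{for all $\beta>0$ and all deterministic $H$.}
\end{equation}
Adding independent fields shows that the cost is subadditive in each of its
three arguments. Replacing $V$ by $\lambda V$ shows that multiplying one
argument by $\lambda^2$ multiplies the cost by $\lambda>0$. Take $H=V$ in
\eqref{eq:derivative}, integrate, and let $\beta\to\infty$. Since
$\E\max X\le\E\max(X+V)$, we obtain
\begin{equation}\label{eq:comparison}
 \E\max_TX\le\E\max_TY+2\cost(W;u,v).
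\end{equation}

We shall apply such estimates to pieces of $T$ and then reassemble them.

\begin{lemma}[Slices]\label{lem:slices}
If $T=\bigcup_{k\ge0}T_k$ and $\E\max_{T_k}X\le N-c\,2^kS$ for all nonempty
$T_k$, where $c>0$, then $\E\max_TX\le N+S/c$.
\end{lemma}
\begin{proof}
Each maximum is $a_*$-Lipschitz in $(g_{ij})$. From $(t-d)_+\le t^2/(4d)$ we
get $\E(\max_{T_k}X-N)_+\le a_*^2/(4c\,2^kS)$. Sum over $k$.
\end{proof}

\section{Random fields that compensate the defect}\label{sec:fields}
In this section $2<s<\infty$, and $x:T\to B_{s^*}^m$, $v:T\to\Delta_n$ may be
arbitrary maps.

\begin{proposition}[Cost estimate]\label{prop:cost}
One has $\cost(W;x^2,v)\less S^{1/4}(C+S)^{3/4}$.
\end{proposition}

Together with its transpose and \eqref{eq:comparison}, this gives
\eqref{eq:roadmap} for $2<r,s<\infty$. The covariances in $\D$ are derivatives
with respect to an external field, so we choose the field at random and
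integrate by parts. Both the field and the weight produced by this
integration will be bounded above.

\begin{lemma}[One-sided noise]\label{lem:noise}
Let $N=2s+1$. There are centered random variables $\mu\le\sqrt N$ and
$\rho\le\sqrt N$, with $\rho$ a function of $\mu$, such that
$-\E f'(\mu)=\E\rho f(\mu)$ for bounded smooth $f$ with bounded derivative,
and
\[
 \norm\rho_{L_s}\le3\sqrt N,\qquad
 \E e^{\lambda\rho}\le e^{K\lambda^2}\quad(\lambda\ge0).
\]
\end{lemma}
\begin{proof}
Let $\xi$ have density $t^{N-1}e^{-t}/\Gamma(N)$ on $(0,\infty)$, and set
\[
 \mu=\frac{N-\xi}{\sqrt N},\qquad\rho=\sqrt N\Big(1-\frac{N-1}\xi\Big).
\]
The identity is integration by parts. Direct computation gives
$\E\rho^2=N/(N-2)\le2$. By log-convexity of $\Gamma$ we have
$\E\xi^{-s}=\Gamma(s+1)/\Gamma(2s+1)\le s^{-s}$, which proves the $L_s$ bound.
For $0<t<\sqrt N$, the event $\rho>t$ forces $\xi>(N-1)(1+t/\sqrt N)$.
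Bernstein's inequality then gives $\Prob(\rho>t)\le2e^{-t^2/K}$ for all $t>0$.
This implies the exponential bound for $\lambda\ge1$. For $\lambda\le1$ use
also $e^t\le1+t+t^2e^{t_+}$.
\end{proof}

\begin{lemma}[Layered fields]\label{lem:layers}
Let $\tilde A$ be obtained from $A$ by replacing some entries with zero, and
let $\tilde W=(\tilde a_{ij}^2)$. Suppose that $\tilde a_{ij}\le a$ and that
all columns of $\tilde A$ have $\ell_s$ norm at most $D$. Then, for
$0<\eps\le1$,
\[
 \cost(\tilde W;x^2,v)^2\less\sqrt s\,D
 \bigg(\eps\sqrt s\,D+S\Big(\frac a{\eps^2D}\Big)^{s/2-1}\bigg).
\]
\end{lemma}
\begin{proof}
Put $\omega_k=2^{-k/(s-2)}$ and $t_k=\omega_k^{s-1}$, so that
$t_k^{2-s^*}=2^{-k}$ and $t_k^{s^*}=\omega_k^s$. For $k\ge1$ let
$f_k(t)=(\min(t^2,t_{k-1}^2)-t_k^2)_+$. For $|t|\le1$,
\begin{equation}\label{eq:layers}
 \sum_kf_k(t)=t^2,\qquad
 \sum_k2^kf_k(t)\le4|t|^{s^*},\qquad
 \sum_k\omega_k^s\ind_{\{|t|>t_k\}}\le2|t|^{s^*}.
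\end{equation}
The middle inequality holds because $2^k\le2w^{s^*/2-1}$ for
$0<w\le t_{k-1}^2$. Take independent copies $(\mu_{ik},\rho_{ik})$ of the pair
in Lemma~\ref{lem:noise}, a number $\delta>0$, and
\[
 V=\delta\sum_{i,k}2^k\mu_{ik}f_k(x_i).
\]
This field is centered and satisfies $V\le4\delta\sqrt{2s+1}$. Abbreviate
$\langle\cdot\rangle=\langle\cdot\rangle_{H+V}$. For any $\ell:T\to\R$, the
derivative of $\langle\ell\rangle$ in $\mu_{ik}$ is
$\beta\delta2^k\Cov_{H+V}(f_k(x_i),\ell)$. Hence
\begin{equation}\label{eq:ibp}
 \delta\,\E\D_{H+V}(\tilde W;x^2,v)
 =\sum_{i,k}2^{-k}\E\rho_{ik}\Big\langle\sum_j\tilde a_{ij}^2v_j\Big\rangle.
\end{equation}
We split the inner sum according to whether $\tilde a_{ij}>\eps D\omega_k$.

\emph{Large entries.} Their contribution is
$\E\sum_j\langle v_j\rangle\xi_j\le\E\max_j(\xi_j)_+$, where
\[
 \xi_j=\sum_{i,k}2^{-k}\tilde a_{ij}^2
 \ind_{\{\tilde a_{ij}>\eps D\omega_k\}}\rho_{ik}.
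\]
The indicator restricts the sum to $2^{-k}<(\tilde a_{ij}/\eps D)^{s-2}$. The
squared coefficients of $\xi_j$ therefore add up to at most
\[
 2(\eps D)^{4-2s}\sum_i\tilde a_{ij}^{2s}
 \le2c_j^2D^2\Big(\frac a{\eps^2D}\Big)^{s-2}.
\]
By Lemmas~\ref{lem:noise} and \ref{lem:max}, the large entries contribute at
most $KSD(a/\eps^2D)^{s/2-1}$.

\emph{Small entries.} Let
$\ell_{ik}=\sum_j\tilde a_{ij}^2\ind_{\{\tilde a_{ij}\le\eps D\omega_k\}}v_j$
and $E_{ik}=\{z\in T:|x_i|>t_k\}$. We claim that
\begin{equation}\label{eq:on-off}
 \E\rho_{ik}\langle\ell_{ik}\rangle\less\sqrt s\,
 \big(\E\langle\ell_{ik}^s\rangle\big)^{1/s}
 \big(\E\langle\ind_{E_{ik}}\rangle\big)^{1-1/s}.
\end{equation}
By H\"older's inequality it suffices to prove this conditionally on all
variables except $\mu_{ik}$. Drop the indices and put
$\pi=\E\langle\ind_E\rangle$. Since $f_k(x_i)$ vanishes outside $E$, the
conditional average $\ell_0$ of $\ell$ on $T\setminus E$ does not depend on
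$\mu$; take $\ell_0=0$ if $E=T$. Thus
\[
 \E\rho\langle\ell\rangle
 =\E\rho\langle\ell\ind_E\rangle+\ell_0\E\rho\langle\ind_{T\setminus E}\rangle,
 \qquad(1-\pi)\ell_0^s\le\E\langle\ell^s\rangle.
\]
The first summand obeys \eqref{eq:on-off}, by $\rho\le\sqrt{2s+1}$ and
H\"older's inequality. Since $\rho$ is centered and $s\ge2$,
\[
 |\E\rho\langle\ind_{T\setminus E}\rangle|
 \le\norm\rho_{L_s}\min(\pi,1-\pi)^{1-1/s}
 \less\sqrt s\,(1-\pi)^{1/s}\pi^{1-1/s}.
\]
This bounds the second summand and proves \eqref{eq:on-off}.

Jensen's inequality in $j$ and summation of a geometric series in $k$ give
\[
 \sum_{i,k}\omega_k^{-s}\ell_{ik}^s
 \le\sum_jv_j\sum_i\tilde a_{ij}^{2s}
 \sum_k\omega_k^{-s}\ind_{\{\tilde a_{ij}\le\eps D\omega_k\}}
 \le2(\eps D^2)^s.
\]
Also $\sum_{i,k}\omega_k^s\ind_{E_{ik}}\le2$ by \eqref{eq:layers}. Write
$2^{-k}=(\omega_k^{-s})^{1/s}(\omega_k^s)^{1-1/s}$ and sum \eqref{eq:on-off}
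using H\"older's inequality. The small entries contribute at most
$K\sqrt s\,\eps D^2$ to \eqref{eq:ibp}. Optimizing over $\delta$ finishes the
proof.
\end{proof}

\begin{lemma}[The $\ell_1$ endpoint]\label{lem:endpoint}
If $\norm x_1\le1$ on $T$, then $\cost(W;x^2,v)\le6S$.
\end{lemma}
\begin{proof}
We may assume $x\ge0$. Put $\ell_i=(Wv)_i\le b_i^2$, $f_i=b_ix_i$ and
$f_i'=x_i\ell_i/b_i\le f_i$. Let $d$ denote the increment between two points
of $T$. The larger of the two values of $x_i$, multiplied by $|d\ell_i|$, is
at most $|d(x_i\ell_i)|+b_i^2|dx_i|$. Consequently
\[
 |d(x_i^2)\,d\ell_i|\le2|df_i||df_i'|+2(df_i)^2
 \le3\big((df_i)^2+(df_i')^2\big).
\]
Take $V=\sum_i(\eta_if_i+\eta_i'f_i')$ with independent standard Gaussian
coefficients. Then $\E\max V\le2S$, and Gaussian integration by parts gives
\[
 \E\D_{H+V}\le3\beta\,\E\sum_i\big(\Var_{H+V}f_i+\Var_{H+V}f_i'\big)
 =3\E\langle V\rangle_{H+V}\le6S.\qedhere
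\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cost}]
Let $I$ consist of the $\min(m,\lfloor e^s\rfloor)$ rows with the largest
$b_i$. Then $\norm{x_I}_1\le e$, so these rows cost at most $KS$ by
Lemma~\ref{lem:endpoint}. By \eqref{eq:ordered}, the coefficients in the other
rows are at most $a=KS/\sqrt s$. Apply \eqref{eq:mean-moment} to the matrix
formed by those rows. Since $\gamma_s\gtrsim\sqrt s$, its columns have
$\ell_s$ norm at most $D=K(C+S)/\sqrt s$, and we may use the same $K$ in $a$
and $D$. Lemma~\ref{lem:layers} with $\eps^2=a/D=S/(C+S)$ bounds the square of
its cost by $K(C+S)\sqrt{S(C+S)}$.
\end{proof}

\section{A convex penalty for exponents close to two}\label{sec:penalty}
The next estimate removes the defect of all entries that are not too small,
with an error of order $S$.

\begin{proposition}[Penalized comparison]\label{prop:penalty}
Let $2<r,s\le3$ and $S\le\min(R,C)$. Let $W=W'+W''$, where, for some $L\ge1$,
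\begin{equation}\label{eq:not-small}
 0\le W'_{ij}\le LW_{ij}
 \min\big\{(a_{ij}/C)^{2s-4},\,(a_{ij}/R)^{2r-4}\big\}.
\end{equation}
If $\delta\ge0$ and $\norm y_2^2\le1-\delta$ on $T$, then
\[
 \E\max_TX\le R+C-\tfrac13\delta C+2\cost(W'';u,v)+KLS.
\]
\end{proposition}

Put $\bar C=\gamma_sD_s$ and $\bar R=\gamma_rD_r$. By \eqref{eq:mean-moment},
$C\le\bar C\le C+KS\less C$, and likewise for $\bar R$. For $t\ge0$ let
$\chi_s(t)=\min(t^{s-1},t)$, which is $2$-Lipschitz, and define
\[
 P_{ij}=\bar C^2\,\E\chi_s(a_{ij}|g_1|/\bar C)^2,\qquad
 Q_{ij}=\bar R^2\,\E\chi_r(a_{ij}|g_1|/\bar R)^2.
\]
Since $\lambda^{s-1}\chi_s(t)\le\chi_s(\lambda t)\le\lambda t$ for
$0\le\lambda\le1$, we have the entrywise inequalities
\begin{equation}\label{eq:PQ}
 0<P,Q\le W,\qquad W'\le KL\min(P,Q).
\end{equation}
The penalty is the following function on $(0,\infty)^{m+n}$:
\begin{align*}
 \Psi(u,v)={}&\frac1{8\bar C}\sum_i\Big(\bar C\sqrt{u_i}-\sqrt{(Pv)_i}\Big)^2
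 +\frac1{8\bar R}\sum_j\Big(\bar R\sqrt{v_j}-\sqrt{(Q^Tu)_j}\Big)^2\\
 &+\frac1{4S}\Big(\sum_ib_i^2u_i\log u_i+\sum_jc_j^2v_j\log v_j\Big).
\end{align*}
On $\Delta_m\times\Delta_n$ the last line lies in $[-KS,0]$, by
\eqref{eq:entropy}. The cross terms in the first line are modeled on Lehner's
formula for the free norm, in the form given in \cite[Section~3.1]{BBvH}.

\subsection{The penalty at the comparison process}
\begin{lemma}\label{lem:affordable}
Let $\zeta=(x,y)$ be a random point of $T$, possibly depending on $g,h$, and
let $\bar u=\E x^2$, $\bar v=\E y^2$. Then
\[
 \E Y_\zeta+\Psi(\bar u,\bar v)\le R+C-\tfrac13\delta C+KS.
\]
\end{lemma}
\begin{proof}
We show that $\E Y'_\zeta$ plus the first sum in $\Psi$ is at most
$(1-\delta/3)\bar C+KS$. The transposed estimate, with $\delta=0$, then
completes the proof. By homogeneity let $\bar C=1$, so $S\le C\le1$.

Write $\chi=\chi_s$ and $\phi(t)=\int_0^t\chi^{-1}$. Then
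$\phi(t)=t^{s^*}/s^*$ on $[0,1]$, the function $\phi(\sqrt t)$ is concave, and
$\phi''\ge1/2$ almost everywhere. Young's inequality therefore holds with a
remainder:
\begin{equation}\label{eq:young}
 \xi t\le\phi(t)+\frac{\xi^s}s-\frac14(t-\chi(\xi))^2\qquad(\xi,t\ge0).
\end{equation}
Put $\xi_{ij}=a_{ij}|g_i|$ and $x_{ij}=a_{ij}|x_i|/\sigma_i(y)$. Then
\[
 \sum_jv_j\xi_{ij}x_{ij}=|g_ix_i|\sigma_i(y),\qquad
 \sum_jv_jx_{ij}^2=x_i^2,\qquad
 \sum_jv_j\phi(x_{ij})\le\phi(|x_i|),
\]
the last by concavity. Summing \eqref{eq:young} with the weights $v_j$ gives
\[
 Y'_\zeta\le\frac1{s^*}+\frac{1-\delta}s(1+Z)^s
 -\frac14\sum_{i,j}v_j\big(x_{ij}-\chi(\xi_{ij})\big)^2.
\]
Take expectations, and in each row use the reverse triangle inequality for the
norm $(\E\sum_jv_j|\cdot|^2)^{1/2}$. With
$\tilde\pi_i=\E\sum_jv_j\chi(\xi_{ij})^2$ we obtain
\begin{equation}\label{eq:hellinger}
 \E Y'_\zeta+\frac14\sum_i\big(\sqrt{\bar u_i}-\sqrt{\tilde\pi_i}\big)^2
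 \le1-\frac\delta3+KS.
\end{equation}

It remains to replace $\tilde\pi$ by $P\bar v$. Under the measure
$(v_j/\bar v_j)\,d\Prob$, the law of $g$ has density at most $1/\bar v_j$ with
respect to the Gaussian measure. The map $g\mapsto(\chi(\xi_{ij}))_i$ is
$2c_j$-Lipschitz, so the coupling in \ref{tool:transport} gives
\[
 \sum_i\Big(\sqrt{\E v_j\chi(\xi_{ij})^2}-\sqrt{P_{ij}\bar v_j}\Big)^2
 \le8c_j^2\bar v_j\log(1/\bar v_j).
\]
Sum over $j$. The reverse triangle inequality in $\ell_2^n$ and
\eqref{eq:entropy} yield
$\sum_i(\sqrt{\tilde\pi_i}-\sqrt{(P\bar v)_i})^2\less S^2\le S$. Combine this
with \eqref{eq:hellinger}, using $(a+b)^2\le2a^2+2b^2$.
\end{proof}

\subsection{Curvature of the penalty}
\begin{lemma}\label{lem:curvature}
The Hessian of $\Psi$ is positive definite. Let
$(u,v)\in\Delta_m\times\Delta_n$ have positive coordinates, and let
$(\dot u,\dot v)$ be a centered random vector with covariance matrix
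$\Sigma\preceq(\nabla^2\Psi(u,v))^{-1}$. Then
\[
 \Big|\sum_{i,j}W'_{ij}\E\dot u_i\dot v_j\Big|\less LS.
\]
\end{lemma}
\begin{proof}
Put $\pi=Pv$, $\pi'=Q^Tu$ and
\[
 \alpha_i=\frac{\dot u_i}{u_i},\qquad\alpha_j'=\frac{\dot v_j}{v_j},\qquad
 e_i=\frac{(P\dot v)_i}{\pi_i},\qquad e_j'=\frac{(Q^T\dot u)_j}{\pi_j'}.
\]
The Hessian form of $-\sqrt{ab}$ is
$\frac14\sqrt{ab}\,(\dot a/a-\dot b/b)^2$. Hence the Hessian form of $16\Psi$
is the sum of the squares of the linear forms
\begin{equation}\label{eq:forms}
 (u_i\pi_i)^{1/4}(\alpha_i-e_i),\quad
 (v_j\pi_j')^{1/4}(\alpha_j'-e_j'),\quad
 2b_i\sqrt{u_i/S}\,\alpha_i,\quad 2c_j\sqrt{v_j/S}\,\alpha_j'.
\end{equation}
It is positive definite, and the hypothesis implies that the random vector
\eqref{eq:forms} has covariance at most $16I$.

By \eqref{eq:PQ} we may divide $W'$ by $KL$ and assume $W'\le\min(P,Q)$. If
$0\le t_j\le P_{ij}$ for all $j$, then $t_j\le c_j^2$, and the last group in
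\eqref{eq:forms} gives
\[
 \E\Big(\sum_jt_j\dot v_j\Big)^2\less S\sum_j\frac{t_j^2v_j}{c_j^2}\le S\pi_i.
\]
Therefore
\begin{equation}\label{eq:averages}
 \E e_i^2\less S/\pi_i,\qquad\E(W'\dot v)_i^2\less S\pi_i,
\end{equation}
and the transposed bounds hold as well. Let $w_{ij}=W'_{ij}u_iv_j$. We must
bound $\sum w_{ij}\E\alpha_i\alpha_j'$, and we expand
\[
 \alpha_i\alpha_j'=e_i\alpha_j'+\alpha_ie_j'-e_ie_j'
 +(\alpha_i-e_i)(\alpha_j'-e_j').
\]
The first term contributes $\sum_iu_i\E e_i(W'\dot v)_i$, which is $O(S)$ by
\eqref{eq:averages}. The second is symmetric. The contribution of the third
has modulus at most
$\sum_iu_i\pi_i\E e_i^2+\sum_jv_j\pi_j'\E e_j'^2\less S$.

The fourth term pairs the first two groups in \eqref{eq:forms} through the
coefficients $N_{ij}=w_{ij}(u_i\pi_iv_j\pi_j')^{-1/4}$. Let
$J_i=\{j:v_j/\pi_j'\le u_i/\pi_i\}$. Then
\[
 \sum_{j\in J_i}N_{ij}^2
 =\sum_{j\in J_i}W_{ij}'^2u_iv_j\sqrt{\frac{u_i}{\pi_i}\,\frac{v_j}{\pi_j'}}
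 \le\frac{a_*^2u_i^2}{\pi_i}\sum_jP_{ij}v_j=a_*^2u_i^2.
\]
By the Cauchy--Schwarz inequality in each row, the pairs with $j\in J_i$
contribute at most $16\sum_ia_*u_i\le16a_*$ in modulus. The same argument by
columns handles the other pairs.
\end{proof}

\subsection{Interpolation at a contact point}
We run the interpolation at the external field where the free energy most
exceeds the Legendre transform of $\Psi$. The second-order condition there
supplies the hypothesis of Lemma~\ref{lem:curvature}. The idea of obtaining
such control only at contact points comes from Mourrat's work on bipartite
spin glasses \cite{Mo}.

\begin{proof}[Proof of Proposition~\ref{prop:penalty}]
Let $\kappa>\cost(W'';u,v)$, and let $V$ be a corresponding field, independent
of $X,Y$. Write $w=(u,v)$ and
\[
 \Phi_t(\nu)=\E F\big(\sqrt t\,X+\sqrt{1-t}\,Y+V+\nu\cdot w\big),
 \qquad\nu\in\R^{m+n}.
\]
This function is smooth and convex in $\nu$, with Hessian $\beta\,\E\Cov(w)$.
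Its gradient lies in the convex hull $\mathcal K$ of $w(T)$, a compact subset
of the open orthant.

The map $\nabla\Psi$ is a diffeomorphism of the open orthant onto an open set
$O$. The Legendre transform $\Psi^*$ is smooth on $O$, and its Hessian at
$\nabla\Psi(\omega)$ is $(\nabla^2\Psi(\omega))^{-1}$. Define
\[
 J(t)=\sup_{\nu\in O}\big(\Phi_t(\nu)-\Psi^*(\nu)\big).
\]
The supremum is attained on the compact set $\nabla\Psi(\mathcal K)$. Indeed,
given $\nu\in O$, put $\omega=\nabla\Phi_t(\nu)$ and
$\nu'=\nabla\Psi(\omega)$. By convexity,
\[
 \Phi_t(\nu')-\Psi^*(\nu')\ge\Phi_t(\nu)-\nu\cdot\omega+\Psi(\omega)
 \ge\Phi_t(\nu)-\Psi^*(\nu).
\]
In particular $J$ is continuous on $[0,1]$.

Fix $0<t<1$ and a maximizer $\nu=\nabla\Psi(\omega)$ with
$\omega\in\mathcal K$. Since $O$ is open,
$\nabla^2\Phi_t(\nu)\preceq(\nabla^2\Psi(\omega))^{-1}$.
Lemma~\ref{lem:curvature} gives $\E\D(W';u,v)\less LS$ at this point, while
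$\E\D(W'';u,v)\le\kappa$ by \eqref{eq:cost}. Moreover
$J(t)-J(t')\le\Phi_t(\nu)-\Phi_{t'}(\nu)$ for $t'<t$. By
\eqref{eq:derivative}, the upper left derivative of $J$ is at most
$\kappa+KLS$ throughout $(0,1)$. Hence
\[
 J(1)\le J(0)+\kappa+KLS.
\]

Let $\zeta$ maximize $X$. Then $\E V(\zeta)=0$, and the choice
$\nu=\nabla\Psi(\E w(\zeta))$ shows that
\[
 J(1)\ge\E\max X+\Psi(\E w(\zeta))\ge\E\max X-KS.
\]
At the other end, take any $\nu\in O$ and let $\zeta$ maximize
$Y+\nu\cdot w$. Then
\[
 \Phi_0(\nu)-\Psi^*(\nu)
 \le\beta^{-1}\log|T|+\kappa+\E Y_\zeta+\Psi(\E w(\zeta)).
\]
Apply Lemma~\ref{lem:affordable} and let $\beta\to\infty$.
\end{proof}

\section{Completion of the bound with constant one}\label{sec:completion}
By continuity in the exponents we may assume $2<r,s<\infty$. If
$\min(R,C)\le16S$, then \eqref{eq:main} follows from \eqref{eq:roadmap} and
$Y\le R+C+2Z$. Assume from now on that $\min(R,C)>16S$.

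\subsection{One exponent is separated from two}
Suppose that $(C/S)^{s-2}\ge16$; the case $(R/S)^{r-2}\ge16$ is its transpose.
For $(x,y)\in T$ let $I=\{i:|x_i|^{2-s^*}>1/4\}$ and
$t=\norm{x_{I^c}}_{s^*}$. For $i\in I$ we have
$|x_i|^{1-s^*}\le4^{1/(s-2)}\le\sqrt{C/S}$. Therefore
\[
 \norm{x_I}_1\le\sqrt{C/S}\,(1-t^{s^*})\le2\sqrt{C/S}\,(1-t),\qquad
 \norm x_2^2\le1-\tfrac34t^{s^*}\le1-\tfrac34t^2.
\]
By \eqref{eq:Z} and $2Z\sqrt{C/S}\le C/2+2Z^2/S$,
\begin{align*}
 Y_z&\le(C+Z)t+Z\norm{x_I}_1+(R+Z)\norm x_2\\
 &\le R+C-\tfrac12C(1-t)-\tfrac38Rt^2+2Z+2Z^2/S.
\end{align*}
Since $\frac12(1-t)+\frac38t^2\ge\frac13$, we obtain
\[
 \E\max Y\le R+C-\tfrac13\min(R,C)+KS.
\]
By Young's inequality the error in \eqref{eq:roadmap} is at most
$\frac13\min(R,C)+KS$. This proves \eqref{eq:main} in the present case.

\subsection{Both exponents are close to two}
Now let $(C/S)^{s-2}<16$ and $(R/S)^{r-2}<16$. Then $r,s<3$, so $D_s\asymp C$
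and $D_r\asymp R$. After a transposition we may assume $r\ge s$. Set
\[
 \lambda=2^{-1/(2-p)},\qquad a_0=R\,(\lambda^2S/R)^4.
\]
Let $W'$ retain the entries of $W$ with $a_{ij}>a_0$, and let $W''=W-W'$.
Since $\lambda^{r-2}=2^{1-r}\ge1/4$,
\[
 (a_0/R)^{r-2}\ge2^{-32},\qquad
 (a_0/C)^{s-2}\ge(a_0/R)^{s-2}(S/C)^{s-2}\ge2^{-36}.
\]
Thus \eqref{eq:not-small} holds with an absolute $L$.

Partition $T$ by putting $z$ in $T_k$ if $k\ge0$ is the least integer with
$1-\norm y_2^2\le2^kS/C$. We claim that, on $T_k$,
\begin{equation}\label{eq:slice-cost}
 \cost(W'';u,v)\less2^{k/2}S.
\end{equation}
Write $y=y^\sharp+y^\flat$, where $y^\sharp$ retains the coordinates with
$|y_j|>\lambda$.

For the first part, $\lambda y^\sharp\in B_1^n\subset B_{4/3}^n$. In any row,
the coefficients not exceeding $a_0$ have $\ell_4$ norm at most
\[
 D_r^{r/4}a_0^{1-r/4}\less R\,(a_0/R)^{1/4}=\lambda^2S.
\]
Apply Lemma~\ref{lem:layers} to the transposed matrix, with exponent $4$,
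$a=D=K\lambda^2S$ and $\eps=1$. It gives
$\cost(W'';u,(\lambda y^\sharp)^2)\less\lambda S$, that is,
$\cost(W'';u,(y^\sharp)^2)\less S$.

For the second part, $|y_j|\le\lambda$ implies $y_j^2\le|y_j|^p-y_j^2$. Hence
$\norm{y^\flat}_2^2\le1-\norm y_2^2\le2^kS/C$ on $T_k$. Apply
Lemma~\ref{lem:layers} with exponent $s$, $D=D_s$, $a=a_*$ and $\eps=S/C$.
Here $(a/\eps^2D)^{s/2-1}\less(C/S)^{s/2-1}\le4$. After rescaling,
\[
 \cost(W'';u,(y^\flat)^2)^2\less\frac{2^kS}C\cdot CS=2^kS^2.
\]
This proves \eqref{eq:slice-cost}.

Use Proposition~\ref{prop:penalty} on $T_k$, with $\delta=2^{k-1}S/C$ for
$k\ge1$ and $\delta=0$ for $k=0$. It yields
\[
 \E\max_{T_k}X\le R+C+K2^{k/2}S-\tfrac162^kS\le R+C+K'S-\tfrac1{12}2^kS.
\]
Lemma~\ref{lem:slices} now completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The identity matrix shows that the constant in \eqref{eq:main} is at least
one. The argument above does not decide whether $K=1$ is admissible.
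\end{remark}

\section{The first-order value for fixed exponents}\label{sec:fixed}
We prove Theorem~\ref{thm:fixed}. In this section constants may depend on
$p,q$. For a threshold $0<\lambda<1$ we use the familiar splitting (see, for
instance, \cite{LS,CS}) $x=x^\sharp+x^\flat$, where $x^\sharp$ retains the
coordinates with $|x_i|>\lambda$. It satisfies
\begin{equation}\label{eq:split}
 \norm{x^\sharp}_1\le1/\lambda,\qquad\norm{x^\flat}_2\le\lambda^{1-s^*/2}.
\end{equation}

\subsection{The range \texorpdfstring{$p<2<q$}{p<2<q}}
Normalize $M=1$. By Theorem~\ref{thm:main} we may assume that $S$ is smaller
than a prescribed constant. Put $\alpha=\norm x_2$ and $\alpha'=\norm y_2$.
For a small $\delta<1/2$, divide $T$ into the corner where $\alpha\ge1-\delta$
and $\alpha'\le\delta$, the transposed corner, and the rest. It suffices to
treat each part separately, since taking the largest of three maxima adds at
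most $3a_*$.

\emph{The corners.} Consider the first one. Let $x^\circ$ be $x$ with one
coordinate of largest modulus deleted, and let $t=\norm{x^\circ}_{s^*}$. All
coordinates of $x^\circ$ satisfy $|x_i|^{s^*}\le1/2$, so
$\alpha\le1-ct^{s^*}$ for some $c=c(s)\in(0,1/8]$.

By \eqref{eq:Z}, the vector $\xi=h\tau(x)/\alpha$ satisfies
$\norm\xi_r\le1+Z$ and $\norm\xi_\infty\le Z$. Let
$J=\{j:|y_j|^{p-1}>4Z\}$ and $\eta=(4Z)^{r/2-1}$. Then
$\norm{y_{J^c}}_2\le\eta$, and
\[
 \xi\cdot y\le(1+Z)\big(1-\norm{y_J}_p^p\big)^{1/p}+\tfrac14\norm{y_J}_p^p
 \le1+Z-\tfrac14(\alpha'-\eta)_+^p.
\]
Also $Y'_z\le2Z+t\alpha'$. Put $\omega=t^{s^*}+(L\alpha')^s$ with a large
constant $L$, so that $t\alpha'\le\omega/L$. If $(2L)^s\delta^{s-p}\le1$, then
$(L\alpha')^s\le(\alpha'-\eta)_+^p+(2L\eta)^s$. Since
$Y''_z=\alpha\,\xi\cdot y$ and $\alpha\ge1/2$, we conclude that
\[
 Y_z\le1+3Z+(2L\eta)^s-(c-1/L)\,\omega.
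\]

Let $T_k$ be the part of the corner where $k\ge0$ is the least integer with
$\omega\le2^kS$. There $t\le(2^kS)^{1/s^*}$ and $\alpha'\le(2^kS)^{1/s}/L$.
Apply Lemma~\ref{lem:endpoint} to $x-x^\circ$, and
Proposition~\ref{prop:cost} to $x^\circ$ and $v$ after rescaling both. On
$T_k$ this gives $\cost(W;u,v)\le6S+K2^kS/L$ with an absolute $K$. Choose $L$
large and then $\delta$ small. By \eqref{eq:comparison},
\[
 \E\max_{T_k}X\le1+K_{p,q}\big(S+S^{s(r-2)/2}\big)-\tfrac c4\,2^kS.
\]
Lemma~\ref{lem:slices} gives the required bound on this corner. The other
corner gives the exponent $r(s-2)/2$.

\emph{The rest.} By \eqref{eq:Z}, and \eqref{eq:split} applied to both $x$ and
$y$,
\[
 Y_z\le\alpha'(1-\alpha^{s^*})^{1/s^*}+\alpha(1-\alpha'^p)^{1/p}
 +o(1)+4Z/\lambda,
\]
where $o(1)$ is uniform as $\lambda\to0$. The sum of the first two terms is at
most $\alpha'\sqrt{1-\alpha^2}+\alpha\sqrt{1-\alpha'^2}\le1$. Since $s^*,p<2$,
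it equals one only at $(1,0)$ and $(0,1)$. By compactness it is bounded away
from one outside the corners. Fix $\lambda$ small. Then \eqref{eq:roadmap}
gives $\E\max X\le1$ on this part once $S$ is small enough.

\emph{Sharpness.} Suppose $\theta=s(r-2)/2<1$; the other case is symmetric.
Take $a_{ij}=1$, $n\to\infty$ and
$m=\lceil(\gamma_rn^{1/r}/\gamma_s)^s\rceil$. By \eqref{eq:mean-moment},
$R=M+O(1)\asymp n^{1/r}$, while $S\asymp\sqrt{\log M}$. Let $y\in B_p^n$ norm
the first row of $G_A$. The law of large numbers gives
$\E\norm y_2\gtrsim n^{1/r-1/2}\asymp M^{1-r/2}$. The other rows are
independent of $y$, so the other coordinates of $G_Ay$ have mean $\ell_s$ norm
at least $c'M^{2-r/2}$. By Jensen's inequality,
\[
 \E\norm{G_A}_{p\to q}\ge\big(R^s+(c'M^{2-r/2})^s\big)^{1/s}
 \ge M+c''M^{1-\theta}-O(1).
\]
This rules out every larger exponent and proves part (a).

\subsection{The range \texorpdfstring{$p=2<q$}{p=2<q}}
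Normalize $\Lambda=1$ and put $N(y)=\gamma_s\norm{\sigma(y)}_s$. Then
$R,C,D_r,D_s\le1$, the norm $N$ is at most $\norm\cdot_2$, and $N(y)^2$ is a
convex function of $y^2$. By Theorem~\ref{thm:main} it suffices to prove
$\E\norm{G_A}_{2\to q}=1+o(1)$, where now $o(1)$ refers to $S\to0$, uniformly
in $A$. Define
\[
 \Xi=\max_{y\in B_2^n}\big(\norm{g\sigma(y)}_s-N(y)\big),\qquad
 U_i=\max_{y\in B_2^n}\Big(\Big|\sum_ja_{ij}h_jy_j\Big|^s+N(y)^s\Big)^{1/s}.
\]

\begin{lemma}\label{lem:lln}
One has $\E\Xi=o(1)$ and $\E\max_iU_i\le1+o(1)$.
\end{lemma}
\begin{proof}
Fix $0<\eps<1/2$ and $L\ge1$. Replacing $|g_i|$ by $\min(|g_i|,L)$ changes
$\Xi$ by at most $\max_j\norm{(a_{ij}(|g_i|-L)_+)_i}_s$. By
Lemma~\ref{lem:max}, the mean of this is at most
$\norm{(|g_1|-L)_+}_{L_s}+KS$. Put $\xi_i=\min(|g_i|,L)^s$. Let $W^\omega$
retain the entries of $W$ exceeding $\eps\omega$, and let
\[
 f_{i,\omega}(v)=\big((W^\omega v)_i-(1-\eps)\omega\big)_+,\qquad
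 f_i(v)=\frac s2\Big(\frac s2-1\Big)
 \int_0^\infty f_{i,\omega}(v)\,\omega^{s/2-2}\,d\omega.
\]
For $v=y^2\in\Delta_n$ we have
$(Wv)_i-\eps\omega\le(W^\omega v)_i\le(Wv)_i$, and hence
\begin{equation}\label{eq:sandwich}
 \sigma_i(y)^s\le f_i(v)\le(1-\eps)^{1-s/2}\sigma_i(y)^s.
\end{equation}
Since $D_s\le1$, we have
$\sum_i(W^\omega_{ij})^2\le c_j^2(\eps\omega)^{1-s/2}$. By
\ref{tool:contraction} and Lemma~\ref{lem:max},
\[
 \E\max_{v\in\Delta_n}\Big|\sum_i(\xi_i-\E\xi_i)f_{i,\omega}(v)\Big|
 \le4L^s\E\max_j\Big|\sum_i\epsilon_iW^\omega_{ij}\Big|
 \less L^sS(\eps\omega)^{(2-s)/4}.
\]
The left side vanishes for $\omega\ge1/\eps$, and $\omega^{s/4-3/2}$ is
integrable at zero. So
$\E\max_v|\sum_i(\xi_i-\E\xi_i)f_i(v)|\le K_{s,\eps,L}S$. Together with
\eqref{eq:sandwich} and $\E\xi_i\le\gamma_s^s$, this gives
\[
 \E\Xi\le(1-\eps)^{-1/2}-1+\norm{(|g_1|-L)_+}_{L_s}+o(1).
\]
As $\eps$ and $L$ are arbitrary, the first assertion follows.

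The variable $U_i$ is $b_i$-Lipschitz in $h$. By Lemma~\ref{lem:max} it is
therefore enough to bound $\E U_i$ for a fixed $i$. Write $a_j=a_{ij}$. By
duality,
\[
 N(y)^2=\max_{e\in\mathcal M}e\cdot y^2,\qquad
 \mathcal M=\{\gamma_s^2W^T\alpha:\alpha\ge0,\ \norm\alpha_{(s/2)^*}\le1\}.
\]
Fix $e\in\mathcal M$ and $t_1,t_2\ge0$ with $t_1^{s^*}+t_2^{s^*}\le1$. Since
$\Lambda=1$,
\[
 \max_{v\in\Delta_n}\min_{\eps\le\kappa\le2}
 \Big(t_1\sum_ja_j\sqrt{v_j}+\frac\kappa2
 +\frac{\eps^2+t_2^2\,e\cdot v}{2\kappa}\Big)\le1+\eps.
\]
By the minimax theorem one value of $\kappa$ works for all $v$. Put
$e'=t_2^2e/(2\kappa)\in\eps^{-1}\mathcal M$ and $\varphi(t)=1/(\eps+t_+)$.
Lagrange duality for the constraint $\sum_jv_j\le1$ provides
$\ell\in[\max_je_j',2]$ with
\[
 \ell+\frac\kappa2+\frac{t_1^2}4\sum_ja_j^2\varphi(\ell-e_j')\le1+\eps.
\]
For $y\in B_2^n$, the arithmetic--geometric mean inequality now gives
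\begin{align*}
 t_1\Big|\sum_ja_jh_jy_j\Big|+t_2\sqrt{e\cdot y^2}
 &\le\ell+\eps+\frac\kappa2
 +\frac{t_1^2}4\sum_ja_j^2h_j^2\varphi(\ell-e_j')\\
 &\le1+2\eps+\Big|\sum_j(h_j^2-1)a_j^2\varphi(\ell-e_j')\Big|.
\end{align*}
The supremum of the left side over $t_1,t_2,e,y$ is $U_i$. Let
$\vartheta=\min(2,s/2)>1$. By \ref{tool:contraction}, the expected supremum of
the last sum over $\ell\in[0,2]$ and $e'\in\eps^{-1}\mathcal M$ is at most
$K_{s,\eps}$ times
\[
 \E\Big|\sum_j\epsilon_jh_j^2a_j^2\Big|
 +\E\Big\|\sum_j\epsilon_jh_j^2a_j^2\,(W_{kj})_k\Big\|_{s/2}
 \less\Big(\sum_ja_j^{2\vartheta}\Big)^{1/\vartheta}
 \le a_*^{2-2/\vartheta}.
\]
Thus $\E U_i\le1+2\eps+o(1)$.
\end{proof}

\emph{Upper bound.} By \eqref{eq:Z} and \eqref{eq:split},
\[
 Y_z\le\norm{x^\flat}_{s^*}N(y)+\sum_j|h_jy_j|\tau_j(x^\sharp)
 +\Xi+Z/\lambda+(1+Z)\lambda^{1-s^*/2}.
\]
We claim that the first two terms add up to at most $\max_iU_i$. This is clear
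if $x^\sharp=0$. Otherwise, for $i$ in the support of $x^\sharp$, define
$m_i>0$ and a Euclidean unit vector $y^{(i)}$ by
$\sqrt{m_i}\,y^{(i)}_j=a_{ij}|x_iy_j|/\tau_j(x^\sharp)$. Then
$y^2=\sum_im_i(y^{(i)})^2$ and $\sum_im_i\le1$. Consequently
\[
 \sum_j|h_jy_j|\tau_j(x^\sharp)
 =\sum_i|x^\sharp_i|\sqrt{m_i}\sum_ja_{ij}|h_j|y_j^{(i)},\qquad
 N(y)^s\le\sum_im_iN(y^{(i)})^s.
\]
H\"older's inequality and $m_i^{s/2}\le m_i$ bound the two terms by
$(\sum_im_iU_i^s)^{1/s}$, which proves the claim. Since $\lambda$ is
arbitrary, Lemma~\ref{lem:lln} gives $\E\max Y\le1+o(1)$.
Proposition~\ref{prop:cost} and \eqref{eq:comparison} transfer this bound to
$X$.

\emph{Lower bound.} Let the row $k$ and the unit vector $y\ge0$ attain
$\Lambda$, and put $\delta=\sqrt{a_*}$. Define $\tilde y_j=y_jg_{kj}$ if
$y_j\le\delta$, and $\tilde y_j=y_j$ otherwise. Then $\E\tilde y^2=y^2$ and
\[
 \E(G_A\tilde y)_k=\sum_{j:\,y_j\le\delta}a_{kj}y_j\ge\sum_ja_{kj}y_j-\delta.
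\]
Convexity gives $\E N(\tilde y)^2\ge N(y)^2$. Since $N(\tilde y)$ is
$\delta$-Lipschitz in $(g_{kj})_j$, it follows that
$\E N(\tilde y)\ge N(y)-\delta$. Conditionally on row $k$, the other
coordinates of $G_A\tilde y$ are independent centered Gaussian variables with
standard deviations $\sigma_i(\tilde y)\le a_*\norm{\tilde y}_2$. As in
\eqref{eq:mean-moment}, their $\ell_s$ norm has conditional mean at least
$N(\tilde y)-K_sa_*\norm{\tilde y}_2$. Jensen's inequality now yields
$\E\norm{G_A\tilde y}_s\ge1-o(1)$. Finally, $\E\norm{\tilde y}_2^2=1$, so
\[
 \E\norm{G_A\tilde y}_s\le\big(\E\norm{G_A}_{2\to q}^2\big)^{1/2}
 \le\E\norm{G_A}_{2\to q}+a_*.
\]
This completes the proof of Theorem~\ref{thm:fixed}.

\end{document}
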